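\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jk}{\langle k\rangle}

\begin{document}

\title{$C^\infty$-regularization of perturbed ODEs without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harang and Perkowski proved that an ODE driven by an arbitrary tempered distribution becomes well posed, with a smooth flow, once an infinitely regularizing path is added to it. We give a short proof of this theorem that needs no sewing lemma, no Young estimates and no variational equations. It rests on a quantitative Riemann--Lebesgue lemma. After the drift is expanded in a Fourier series, this lemma exhibits the Picard map as a normally convergent series of exponentials in a Banach algebra. The contraction principle and the inverse function theorem do the rest.
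\end{abstract}

\maketitle

\section{Introduction and main results}

An ill-posed ordinary differential equation can become well posed when a rapidly oscillating path is added to it. Fix $T<\infty$ and a continuous path $w:[0,T]\to\RR^d$, and consider
\begin{equation}\label{eq:ode}
y_t=x+\int_0^t b(y_r)\,dr+w_t,\qquad x\in\RR^d .
\end{equation}
For Brownian $w$ and bounded measurable $b$, well-posedness goes back to Zvonkin and Veretennikov \cite{Zv,Ve}, and Davie \cite{Da} showed that uniqueness holds path by path. Catellier and Gubinelli \cite{CG} developed a deterministic theory, based on non-linear Young integrals, in which $b$ may be a distribution. Harang and Perkowski \cite{HP} then showed that if $w$ has a smooth local time, every $b\in\mathscr S'$ is admissible and the flow is $C^\infty$. Closely related results were obtained independently by Galeati and Gubinelli \cite{GG1,GG2}.

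The proofs in these works go through the general theory of non-linear Young equations. The integral is built with the sewing lemma, which is applied again to differences of integrals in order to get uniqueness. Derivatives of the flow are then treated order by order, through a triangular system in \cite[Section~6.3]{HP} and by induction on the variational equations in \cite[Section~4.3.2]{GG1}. A streamlined account of the theory is given in \cite{Ga}. The purpose of this note is to show that none of it is needed for the theorem of \cite{HP}.

Let us recall the setting of \cite{HP}. We write $f_{s,t}=f_t-f_s$. The local time $L_t$ of $w$, if it exists, is the density of the image of Lebesgue measure on $[0,t]$ under $w$. Thus
\begin{equation}\label{eq:occ}
\int_s^t f(w_r)\,dr=\int_{\RR^d}f(z)L_{s,t}(z)\,dz
\end{equation}
for bounded measurable $f$.

\begin{defn}\label{def:reg}
The path $w$ is \emph{infinitely regularizing} if it has a local time which belongs to $C^\gamma([0,T],B^\alpha_{\infty,\infty})$ for every $\gamma\in(\frac12,1)$ and every $\alpha\in\RR$.
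\end{defn}

For such a path $L_{s,t}$ is smooth and vanishes outside the compact set $w([s,t])$. Hence, for every $b\in\mathscr S'=\mathscr S'(\RR^d,\RR^d)$, we can define the averaged field
\[
T^w_{s,t}b(x):=\langle b,L_{s,t}(\cdot-x)\rangle ,
\]
which equals $\int_s^t b(x+w_r)\,dr$ if $b$ is continuous. For a H\"older continuous path $\theta$ one sets
\begin{equation}\label{eq:riemann}
\int_s^t T^w_{dr}b(\theta_r):=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}T^w_{u,v}b(\theta_u),
\end{equation}
where $\cP$ ranges over all partitions of $[s,t]$. We will prove that this limit exists. The notion of solution is that of \cite[Section~6.3]{HP}.

\begin{defn}\label{def:sol}
A path $y$ \emph{solves} \eqref{eq:ode} on $[0,\tau]$ if $\theta=y-w$ is H\"older continuous on $[0,\tau]$, with any positive exponent, and
\[
\theta_t=x+\int_0^tT^w_{dr}b(\theta_r),\qquad t\in[0,\tau].
\]
It solves \eqref{eq:ode} on $[0,\tau)$ if it does so on $[0,\tau']$ for all $\tau'<\tau$.
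\end{defn}

We prove the following two statements, which are Theorem~1.2 and Proposition~1.3 of \cite{HP}.

\begin{thm}\label{thm:main}
Let $w$ be continuous and infinitely regularizing, and let $b\in\mathscr S'$. There is a function $T^*:\RR^d\to(0,T]\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $x$, equation \eqref{eq:ode} has a solution $y^x$ on $[0,T^*(x))\cap[0,T]$, and every solution is a restriction of $y^x$.
\item[\rm(ii)] If $T^*(x)<\infty$, then $|y^x_t|\to\infty$ as $t\uparrow T^*(x)$.
\item[\rm(iii)] The function $1/T^*$ is locally bounded.
\item[\rm(iv)] If $\tau\in(0,T]$ and $T^*>\tau$ on an open set $U$, then $x\mapsto y^x$ is an infinitely Fr\'echet differentiable map from $U$ to $C([0,\tau],\RR^d)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:global}
If moreover $b\in B^\alpha_{p,q}$ for some $\alpha\in\RR$ and $p,q\in[1,\infty]$, then $T^*\equiv\infty$.
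\end{prop}

The idea is as follows. On a bounded set $b$ is a Fourier series $\sum_kc_ke^{ik\cdot z}$ with polynomially growing coefficients, which suggests that
\[
\int_s^tb(\theta_r+w_r)\,dr=\sum_kc_k\int_s^te^{ik\cdot\theta_r}e^{ik\cdot w_r}\,dr .
\]
The terms on the right are Lebesgue integrals. Since we have arbitrarily many powers of $k$ to spare, a single approximation of $e^{ik\cdot\theta}$ by a step function shows that they decay rapidly in $k$. This replaces sewing. Each term depends on $\theta$ only through an exponential, and a derivative in $\theta$ costs just one power of $k$. This replaces the variational equations.

Several ingredients have predecessors. Measuring the irregularity of $w$ by the decay of $\int_s^te^{ik\cdot w_r}dr$ is due to Catellier and Gubinelli. They also showed that irregularity survives H\"older perturbations, at the cost of a loss in the exponent \cite[Definition~1.3 and Theorem~1.6]{CG}. Romito and Tolomeo \cite[Section~3]{RT} prove related bounds for weighted and shifted occupation measures by telescoping over dyadic partitions. Lemma~\ref{lem:RL} is a crude estimate of this kind, and its proof is the textbook step function proof of the Riemann--Lebesgue lemma. Fields of the form $\sum_nf^n(x)y^n_t$ appear as an example in \cite[Section~2.2]{Ga}, where they are treated by Young integration. Deducing smoothness of a flow from the implicit function theorem on path space is an idea of Robbin \cite{Ro}. Coutin and Lejay \cite{CL} carry it out for Young and rough equations, using an ``Omega lemma'' on composition operators; here the exponential series takes the place of that lemma. For modulated dispersive PDEs, a different alternative to sewing, by normal forms, is developed in \cite{GLLO}.

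The note is organized as follows.
\begin{itemize}
\item Section~\ref{sec:osc} fixes notation and proves the oscillatory integral estimate.
\item Section~\ref{sec:series} expands the integral \eqref{eq:riemann} in a series and shows that it is smooth in $\theta$.
\item Section~\ref{sec:ode} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:global}.
\end{itemize}

\section{Essentials of H\"older spaces and oscillatory integrals}\label{sec:osc}

From now on $w$ and $b$ are as in Theorem~\ref{thm:main}. We write $\jk=(1+|k|^2)^{1/2}$. The letter $I$ denotes a compact subinterval of $[0,T]$, of length $|I|>0$. Constants hidden in $\lesssim$ never depend on the frequency $k$ or on the time interval.

\subsection{H\"older spaces}
For $\epsilon\in(0,1)$ we equip $C^\epsilon(I)$ with the norm
\[
\|a\|_\epsilon=\|a\|_\infty+[a]_\epsilon,\qquad [a]_\epsilon=\sup_{u\ne v}\frac{|a_{u,v}|}{|v-u|^\epsilon}.
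\]
Restriction to a subinterval does not increase this norm. Since $\|aa'\|_\epsilon\le\|a\|_\epsilon\|a'\|_\epsilon$, the space $C^\epsilon(I,\CC)$ is a commutative Banach algebra. Its exponential map is therefore smooth, with $D^j\exp(a)[h_1,\dots,h_j]=e^ah_1\cdots h_j$. For $\RR^d$-valued $\theta$ and $k\in\RR^d$ we also have
\begin{equation}\label{eq:exp}
\|e^{ik\cdot\theta}\|_\epsilon\le1+|k|\,[\theta]_\epsilon .
\end{equation}

Besides the contraction principle, we use two facts from calculus in Banach spaces \cite[(8.6.3) and (10.2.5)]{Di}. First, if $f_n$ are smooth maps on an open ball and $\sum_n\sup\|D^jf_n\|<\infty$ for every $j\ge0$, then $\sum_nf_n$ is smooth and can be differentiated termwise. Second, a smooth map whose derivative at a point is invertible has a smooth local inverse there.

\subsection{A Riemann--Lebesgue lemma}
Definition~\ref{def:reg} with $\gamma=3/4$ gives $\|\partial^\beta L_{s,t}\|_\infty\le C_\beta|t-s|^{3/4}$ for every multi-index $\beta$. Moreover, all the $L_{s,t}$ are supported in the closed ball of radius $\|w\|_\infty$. By \eqref{eq:occ} and integration by parts, for every $M\ge0$ there is thus a constant $C_M$ such that
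\begin{equation}\label{eq:decay}
\Big|\int_s^te^{ik\cdot w_r}\,dr\Big|=\Big|\int_{\RR^d}e^{ik\cdot z}L_{s,t}(z)\,dz\Big|\le C_M|t-s|^{3/4}\jk^{-M}
\end{equation}
for all $[s,t]\subset[0,T]$ and $k\in\RR^d$.

The next lemma inserts a H\"older amplitude into \eqref{eq:decay}. The main case is $\sigma(r)=r$; other choices of $\sigma$ are needed only for the Riemann sums in \eqref{eq:riemann}.

\begin{lem}\label{lem:RL}
Let $\epsilon\in(0,1)$ and $N\ge0$. There is $C=C(w,T,\epsilon,N)$ such that
\[
\Big|\int_s^ta_{\sigma(r)}e^{ik\cdot w_r}\,dr\Big|\le C\,\|a\|_\epsilon\,|t-s|^{3/4}\jk^{-N}
\]
for all $[s,t]\subset[0,T]$, $a\in C^\epsilon([s,t],\CC)$, $k\in\RR^d$ and all nondecreasing $\sigma:[s,t]\to[s,t]$.
\end{lem}

\begin{proof}
Split $[s,t]$ into $n$ disjoint intervals $Q_1,\dots,Q_n$ of equal length and pick $q_j\in Q_j$. The sets $\sigma^{-1}(Q_j)$ are intervals, possibly empty, and they partition $[s,t]$. On $\sigma^{-1}(Q_j)$ replace $a_{\sigma(r)}$ by the constant $a_{q_j}$, making an error of at most $[a]_\epsilon(T/n)^\epsilon$. Applying \eqref{eq:decay} on each of these $n$ intervals, we bound the integral by
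\[
[a]_\epsilon(T/n)^\epsilon|t-s|+n\|a\|_\infty C_M|t-s|^{3/4}\jk^{-M}.
\]
Now take $n=\lceil\jk^{N/\epsilon}\rceil\le2\jk^{N/\epsilon}$ and $M=N+N/\epsilon$.
\end{proof}

\section{Fourier expansion of the averaged field and of its integral}\label{sec:series}

We first expand the averaged field on a ball.

\begin{lem}\label{lem:fourier}
Let $R>0$. There are a lattice $\Lambda\subset\RR^d$, constants $A,m\ge0$ and vectors $c_k\in\CC^d$ with $|c_k|\le A\jk^m$ such that
\[
T^w_{s,t}b(x)=\sum_{k\in\Lambda}c_k\int_s^te^{ik\cdot(x+w_r)}\,dr,\qquad |x|\le R,\quad[s,t]\subset[0,T].
\]
\end{lem}

\begin{proof}
Choose a cube $Q=(-\ell/2,\ell/2)^d$ and $\chi\in C_c^\infty(Q)$ with $\chi=1$ on the closed ball of radius $R+\|w\|_\infty$. Put $\Lambda=(2\pi/\ell)\ZZ^d$. The function $\varphi=L_{s,t}(\cdot-x)$ is smooth and supported in this ball. Expanding it in a Fourier series on $Q$ and multiplying by $\chi$ gives
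\[
\varphi(z)=\sum_{k\in\Lambda}\ell^{-d}\chi(z)e^{-ik\cdot z}\int_{\RR^d}e^{ik\cdot z'}\varphi(z')\,dz',
\]
with convergence in $C_c^\infty(Q)$. By \eqref{eq:occ}, the integral equals $\int_s^te^{ik\cdot(x+w_r)}dr$. Applying $b$, we obtain the formula with
\begin{equation}\label{eq:ck}
c_k=\ell^{-d}\langle b,\chi\,e^{-ik\cdot(\cdot)}\rangle .
\end{equation}
These coefficients grow at most polynomially because $b$ has finite order on $\operatorname{supp}\chi$.
\end{proof}

The same series represents the integral along any H\"older path.

\begin{prop}\label{prop:integral}
Let $\epsilon\in(0,1)$ and $\theta\in C^\epsilon(I,\RR^d)$ with $\|\theta\|_\infty\le R$. For every $[s,t]\subset I$ the limit \eqref{eq:riemann} exists, and in the notation of Lemma~\ref{lem:fourier}
\begin{equation}\label{eq:series}
\int_s^tT^w_{dr}b(\theta_r)=\sum_{k\in\Lambda}c_k\int_s^te^{ik\cdot\theta_r}e^{ik\cdot w_r}\,dr .
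\end{equation}
This quantity is additive over adjacent intervals and is $O(|t-s|^{3/4})$.
\end{prop}

\begin{proof}
Given a partition $\cP$ of $[s,t]$, let $\sigma(r)=u$ for $r\in[u,v)$ and $[u,v]\in\cP$, and let $\sigma(t)=t$. By Lemma~\ref{lem:fourier},
\[
\sum_{[u,v]\in\cP}T^w_{u,v}b(\theta_u)=\sum_{k\in\Lambda}c_k\int_s^te^{ik\cdot\theta_{\sigma(r)}}e^{ik\cdot w_r}\,dr .
\]
By \eqref{eq:exp} and Lemma~\ref{lem:RL} with $N=m+d+2$, the $k$-th term is $\lesssim(1+[\theta]_\epsilon)|t-s|^{3/4}\jk^{-d-1}$, uniformly in $\cP$. As $|\cP|\to0$, it converges to the $k$-th term of \eqref{eq:series}, since $\theta\circ\sigma\to\theta$ uniformly. Dominated convergence gives \eqref{eq:series} and the bound. Additivity is clear from \eqref{eq:series}.
\end{proof}

For $I=[s,t]$ we can now define
\[
E_I=C^{1/2}(I,\RR^d),\qquad F_I:E_I\to E_I,\qquad F_I(\theta)_u=\int_s^uT^w_{dr}b(\theta_r).
\]

\begin{prop}\label{prop:smooth}
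The map $F_I$ is smooth. For all $R>0$ and $j\ge0$ there is a constant $C_{j,R}$, independent of $I$, such that
\[
\|D^jF_I(\theta)\|\le C_{j,R}\,|I|^{1/4}\qquad\text{whenever }\|\theta\|_{1/2}<R .
\]
\end{prop}

\begin{proof}
Let $K_k$ be the linear operator on $C^{1/2}(I,\CC)$ given by $(K_ka)_u=\int_s^ua_re^{ik\cdot w_r}dr$. Lemma~\ref{lem:RL} bounds the increments of $K_ka$, and $(K_ka)_s=0$. Hence, for every $N$,
\[
\|K_k\|\lesssim|I|^{1/4}\jk^{-N}.
\]
The map $e_k:E_I\to C^{1/2}(I,\CC)$, $e_k(\theta)=e^{ik\cdot\theta}$, is a bounded linear map followed by the exponential. So it is smooth, and
\[
D^je_k(\theta)[h_1,\dots,h_j]=e^{ik\cdot\theta}\prod_{l=1}^j(ik\cdot h_l).
\]
By \eqref{eq:exp}, $\|D^je_k(\theta)\|\le(1+R)\jk^{j+1}$ on the ball $\{\|\theta\|_{1/2}<R\}$. The left side of \eqref{eq:series} is real, so on this ball
\[
F_I=\sum_{k\in\Lambda}\operatorname{Re}\,(c_k\,K_k\circ e_k).
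\]
Taking $N=m+j+d+2$, we see that the $j$-th derivative of the $k$-th term has norm $\lesssim|I|^{1/4}\jk^{-d-1}$. This is summable over $\Lambda$, which proves both claims.
\end{proof}

\section{Existence, uniqueness and smoothness of the flow}\label{sec:ode}

What remains is the usual argument for an ODE with a smooth vector field. Call a H\"older continuous path $\theta$ on $I=[s,t]$ a \emph{trajectory} starting from $x$ if
\[
\theta_u=x+\int_s^uT^w_{dr}b(\theta_r),\qquad u\in I.
\]
Thus $y$ solves \eqref{eq:ode} exactly when $y-w$ is a trajectory starting from $x$ at time $0$. By Proposition~\ref{prop:integral}, every trajectory is $\frac34$-H\"older, whatever its a priori exponent. The trajectories on $I$ starting from $x$ are therefore precisely the solutions $\theta\in E_I$ of $\theta=x+F_I(\theta)$, where we identify $x$ with a constant path. By additivity, restrictions of trajectories are trajectories, and so are concatenations of trajectories with matching endpoints.

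\subsection{Short time intervals}

\begin{lem}\label{lem:local}
For every $R>0$ there is $\delta(R)\in(0,T]$ with the following property. If $|I|\le\delta(R)$ and $|x|<R$, then there is exactly one trajectory $S_I(x)$ on $I$ that starts from $x$ and satisfies $\|S_I(x)\|_{1/2}\le R+1$. The map $S_I:\{|x|<R\}\to E_I$ is smooth.
\end{lem}

\begin{proof}
Let $\cB$ be the closed ball of radius $R+1$ in $E_I$. By Proposition~\ref{prop:smooth} we can choose $\delta(R)$ so that $\|F_I\|_{1/2}\le1$ and $\|DF_I\|\le\frac12$ on $\cB$ whenever $|I|\le\delta(R)$. Then $\theta\mapsto x+F_I(\theta)$ is a contraction of $\cB$ with values in the interior of $\cB$. Let $S_I(x)$ be its unique fixed point.

We have $(\id-F_I)(S_I(x))=x$, and $\id-DF_I(S_I(x))$ is invertible by the Neumann series. So $\id-F_I$ has a smooth local inverse, defined near $x$ and with values in $\cB$. By uniqueness of the fixed point, this inverse agrees with $S_I$ on constant paths near $x$.
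\end{proof}

\subsection{Maximal solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Take two trajectories on $[0,\tau]$ starting from $x$, and let $R$ exceed both of their $C^{1/2}$ norms. Applying Lemma~\ref{lem:local} on consecutive intervals of length at most $\delta(R)$ shows that they coincide.

\emph{Existence and explosion.} Let $J(x)$ be the interval of those $t\in[0,T]$ for which a trajectory starting from $x$ exists on $[0,t]$; it contains $0$. By uniqueness these trajectories are restrictions of a single path $\theta^x$ on $J(x)$, and we put $y^x=\theta^x+w$. Lemma~\ref{lem:local} and concatenation give
\begin{equation}\label{eq:extend}
t\in J(x),\quad|\theta^x_t|<R\qquad\Longrightarrow\qquad(t+\delta(R))\wedge T\in J(x).
\end{equation}
If $T\in J(x)$, set $T^*(x)=\infty$. Otherwise \eqref{eq:extend} shows that $J(x)$ has no largest element, so $J(x)=[0,T^*(x))$ for some $T^*(x)\in(0,T]$. This proves (i).

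If $T^*(x)<\infty$, then \eqref{eq:extend} forces $|\theta^x_t|\ge R$ for all $t\in J(x)$ with $t\ge T^*(x)-\delta(R)$. Since $R$ is arbitrary and $w$ is bounded, (ii) follows. Taking $t=0$ in \eqref{eq:extend} gives $T^*(x)>\delta(R)$ for $|x|<R$, which proves (iii).

\emph{Smoothness.} Let $T^*(x_0)>\tau$ and $R>\sup_{t\le\tau}|\theta^{x_0}_t|$. Choose $0=t_0<\dots<t_n=\tau$ so that the intervals $I_j=[t_{j-1},t_j]$ have length at most $\delta(R)$. We claim that $x\mapsto\theta^x_{t_j}$ is defined and smooth near $x_0$ for each $j$. This is clear for $j=0$. If it holds for $j-1$, then $|\theta^x_{t_{j-1}}|<R$ for $x$ near $x_0$, and hence
\[
\theta^x|_{I_j}=S_{I_j}\big(\theta^x_{t_{j-1}}\big).
\]
The right side is a smooth $E_{I_j}$-valued function of $x$, and evaluating it at $t_j$ gives the claim for $j$. In particular, all the restrictions $\theta^x|_{I_j}$ are smooth in $x$ near $x_0$. Restriction identifies $C([0,\tau],\RR^d)$ with a closed subspace of $\prod_jC(I_j,\RR^d)$, so (iv) follows.
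\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
The translates $b^z=b(\cdot+z)$, $z\in\RR^d$, all have the same norm in $B^\alpha_{p,q}$. By duality \cite[Proposition~2.76]{BCD},
\[
|\langle b^z,\psi\rangle|\lesssim\|b\|_{B^\alpha_{p,q}}\|\psi\|_{B^{-\alpha}_{p',q'}},\qquad\psi\in\mathscr S,
\]
uniformly in $z$, where $p',q'$ are the conjugate exponents. The last norm is bounded by a Schwartz seminorm of $\psi$. So for each $R$, the coefficients \eqref{eq:ck} of all the $b^z$ satisfy the bound of Lemma~\ref{lem:fourier} with the same $A$ and $m$. The constants in Proposition~\ref{prop:smooth} depend on $b$ only through $A$ and $m$, so one value of $\delta(1)$ serves for all the $b^z$.

Since $T^w_{s,t}b^z(x)=T^w_{s,t}b(x+z)$, adding $z$ to a trajectory of $b^z$ starting from $0$ gives a trajectory of $b$ starting from $z$. Therefore $t\in J(x)$ always implies $(t+\delta(1))\wedge T\in J(x)$, and so $T\in J(x)$.
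\end{proof}

\begin{rem}
The argument also shows that $\{T^*>\tau\}$ is open, and that $x\mapsto y^x-w$ is smooth with values in $C^{1/2}([0,\tau],\RR^d)$. It applies without change to any $b\in\mathscr D'$, since Lemma~\ref{lem:fourier} is local. On the other hand, Lemma~\ref{lem:RL} spends $N+N/\epsilon$ powers of $k$ to gain $N$. The method therefore does not recover the thresholds of \cite{CG,GG1} for paths that regularize by only a finite amount.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CG} R.~Catellier and M.~Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

\bibitem{CL} L.~Coutin and A.~Lejay, Sensitivity of rough differential equations: an approach through the Omega lemma, \emph{J. Differential Equations} 264 (2018), 3899--3917.

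\bibitem{Da} A.~M.~Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007), rnm124.

\bibitem{Di} J.~Dieudonn\'e, \emph{Foundations of Modern Analysis}, Academic Press, 1969.

\bibitem{Ga} L.~Galeati, Nonlinear Young differential equations: a review, \emph{J. Dynam. Differential Equations} 35 (2023), 985--1046.

\bibitem{GG1} L.~Galeati and M.~Gubinelli, Noiseless regularisation by noise, \emph{Rev. Mat. Iberoam.} 38 (2022), 433--502.

\bibitem{GG2} L.~Galeati and M.~Gubinelli, Prevalence of $\rho$-irregularity and related properties, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024), 2415--2467.

\bibitem{GLLO} M.~Gubinelli, G.~Li, J.~Li and T.~Oh, Nonlinear PDEs with modulated dispersion IV: normal form approach and unconditional uniqueness, arXiv:2505.24270.

\bibitem{HP} F.~A.~Harang and N.~Perkowski, $C^\infty$-regularization of ODEs perturbed by noise, \emph{Stoch. Dyn.} 21 (2021), 2140010; arXiv:2003.05816.

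\bibitem{Ro} J.~W.~Robbin, On the existence theorem for differential equations, \emph{Proc. Amer. Math. Soc.} 19 (1968), 1005--1006.

\bibitem{RT} M.~Romito and L.~Tolomeo, Yet another notion of irregularity through small ball estimates, arXiv:2207.02716.

\bibitem{Ve} A.~Yu.~Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR-Sb.} 39 (1981), 387--403.

\bibitem{Zv} A.~K.~Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Math. USSR-Sb.} 22 (1974), 129--149.

\end{thebibliography}

\end{document}
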